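\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\m}{\mathfrak m}
\newcommand{\J}{\mathcal J}
\renewcommand{\O}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}
\newcommand{\runin}[1]{\par\bigskip\noindent\textbf{#1.}\enspace\ignorespaces}
\newcommand{\nextpart}[2]{\par\medskip\noindent\textbf{(#1).} (#2.)\enspace\ignorespaces}

\newtheorem*{main}{Main Result}
\newtheorem*{lemA}{Lemma 1.3}
\newtheorem*{lemB}{Lemma 1.4}

\begin{document}

\title[Complete ideals as multiplier ideals]
{Integrally closed ideals in dimension two are multiplier ideals:
a proof by restriction to a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13B22, 13H05, 14F18}

\begin{abstract}
Lipman and Watanabe proved that in a two-dimensional regular local ring with
algebraically closed residue field every integrally closed ideal is a
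multiplier ideal. We give a short proof, valid for any infinite residue field.
It rests on one exact sequence, which shows that an integrally closed ideal of
finite colength is determined by its restriction to the curve defined by a
general element. Neither the factorization theory of complete ideals nor the
intersection form is used.
\end{abstract}

\maketitle

\runin{Introduction}
Multiplier ideals are integrally closed. The converse fails in dimension three
and higher \cite{LL}, but Lipman and Watanabe \cite{LW} proved it in dimension
two. The purpose of this note is to simplify the proof of their theorem.

Let $(R,\m)$ be a two-dimensional regular local ring whose residue field $k$ is
infinite. (In \cite{LW} the field $k$ is algebraically closed, and a footnote
suggests that infinite should be enough.)

\begin{main}
If $J$ is an integrally closed fractional ideal of $R$, then $J=\J(I^c)$ for
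some integrally closed fractional ideal $I$ and some rational number $c>0$.
\end{main}

We know of three earlier proofs. The one in \cite{LW} uses the global
generation of nef divisors, antinef closures, Zariski's unique factorization
theorem and Rees valuations. Favre and Jonsson \cite[\S7]{FJ} independently
found a proof in equal characteristic zero, based on potential theory on the
valuative tree. Tucker \cite{T} streamlined the argument of \cite{LW} and
extended it to log terminal surfaces. His proof keeps antinef closures and
works with the dual basis for the intersection form.

The proof below needs none of these tools. Suppose that $J$ is $\m$-primary,
let $f\in J$ be general, and let $A$ be the normalization of $R/fR$. The
vanishing of $H^1(X,\O_X)$ on a resolution $X$ shows at once that
\emph{$J/fR$ is an ideal of $A$}. We use this fact twice. First, it provides
an element $h\in J$ with prescribed orders along the branches of $f$, and we
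take $I=(f,h)$. Second, it allows membership in $J$ to be tested on those
branches, which gives the harder inclusion $\J(I^c)\subset J$.

The choice of $c$ just above $1$, the chains of blowups in (2.2) and the
rounding computation made there come from \cite[\S2]{LW}, where it is also
noted that the chains can be made to follow a general curve of $J$. What is new
is the use of functions on that curve both to construct $I$ and to identify
$\J(I^c)$. Lemma~1.3 is an elementary relative of the theorems of Itoh
\cite{I} and Hong and Ulrich \cite[Thm.~2.1]{HU} on specialization of integral
closure. Lemma~1.4 is classical over $\mathbb C$ (see \cite[Ch.~4]{C}). Both
lemmas are proved here in full.

From now on an ``ideal'' of $R$ is a nonzero fractional ideal, and
``complete'' means integrally closed. Square brackets denote rounding down,
applied to divisors coefficient by coefficient.

\runin{1. Restriction of a complete ideal to a curve}
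After recalling the standard facts and definitions, we prove the two lemmas on
which the argument rests.

\nextpart{1.1}{Models}
A \emph{model} is a scheme $X\to\Spec R$ obtained by finitely many blowups of
closed points. Its \emph{exceptional curves} are the prime divisors lying over
$\m$, and a divisor supported on them is called exceptional. The other prime
divisors correspond to the height one primes of $R$, so a rational function
with only exceptional poles lies in $R$. We use the following facts (see
\cite{L}, in particular Prop.~1.2 there for (b)).
\begin{enumerate}
\item[(a)] Each exceptional curve is a projective line over a finite extension
of $k$, and the union of these curves has normal crossings.
\item[(b)] $H^1(X,\O_X)=0$.
\item[(c)] For any ideal $J$ there is a model $X$ on which $J\O_X$ is
invertible. The integral closure of $J$ is then $\Gamma(X,J\O_X)$.
\end{enumerate}

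The canonical divisor of a model is defined by $K_{\Spec R}=0$ and the rule
$K_{X'}=\sigma^*K_X+D$, where $\sigma\colon X'\to X$ is the blowup of a closed
point and $D$ is the new curve. It is effective and exceptional.

\nextpart{1.2}{Multiplier ideals}
A \emph{log resolution} of an ideal $I$ is a model $Y$ such that
$I\O_Y=\O_Y(-G)$ for a divisor $G$ with normal crossing support. For $c>0$ the
\emph{multiplier ideal}
\[
\J(I^c):=\Gamma\bigl(Y,\O_Y(K_Y-[cG])\bigr)\tag{1.2.1}
\]
is independent of the log resolution.\footnote{If $R$ is not excellent, an
ideal with a nontrivial divisorial part may have no log resolution. One can
then define $\J(I^c)$ as the intersection of the modules (1.2.1) over all
models on which $I$ is invertible, which gives the same result whenever a log
resolution exists. Such ideals enter our proof only through (1.2.2), and that
identity holds on each model separately.}
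It does not change when $I$ is replaced by its integral closure, so we need not
check that the ideals $I$ we construct are complete. For a nonzero rational
function $d$ and positive integers $p,q$, the equality
$[\dv d+\frac pqG]=\dv d+[\frac pqG]$ gives
\[
d\cdot\J(I^{p/q})=\J\bigl((d^qI^p)^{1/q}\bigr).\tag{1.2.2}
\]

\medskip
For the rest of this section, $J$ is a complete $\m$-primary ideal and $X$ is a
model with $J\O_X=\O_X(-F)$. Thus $F$ is effective and exceptional. For
$0\ne f\in J$ write
\[
\dv f=F+C.
\]
We call $C$ \emph{the curve of $f$}. It is the zero scheme of $f$, viewed as a
section of $\O_X(-F)$.

\begin{lemA}
Suppose that $C$ has no exceptional component. Then $C=\Spec A$ for a finite
$R$-algebra $\rho\colon R\to A$, and
\begin{enumerate}
\item[(i)] $\rho$ maps $J$ onto $JA=\Gamma\bigl(C,\O_X(-F)|_C\bigr)$;
\item[(ii)] if $g\in R$ and $\rho(g)\in JA$, then $g\in J$.
\end{enumerate}
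\end{lemA}

\begin{proof}
The scheme $C$ is proper over $R$ with finite fibers, hence finite. Since $C$
and $F$ have no common component, $\O_X(-F)|_C$ is the ideal $J\O_C$. Taking
global sections in
\[
0\longrightarrow\O_X\overset{f}{\longrightarrow}\O_X(-F)
\longrightarrow\O_X(-F)|_C\longrightarrow0
\]
and using (1.1)(b) and (c), we obtain (i).

For (ii), use (i) to find $j\in J$ with $\rho(g-j)=0$. Then $g-j$ vanishes on
$C$, so $(g-j)/f$ has only exceptional poles and lies in $R$. Hence
$g\in j+fR\subset J$.
\end{proof}

\begin{lemB}
There is an $f\in J$ whose curve $C$ has no exceptional component and meets the
exceptional curves transversally, at points lying on only one of them.
\end{lemB}

\begin{proof}
Let $j_1,\dots,j_r$ generate $J$. We look for $f=\sum\lambda_\nu j_\nu$ with
$\lambda_\nu\in R$. On an exceptional curve $E\cong\mathbb P^1_{k'}$, the
sections of $\O_X(-F)|_E$ make up the space $W$ of binary forms over $k'$ of
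some degree, and $C\cap E$ is the zero scheme of the form $f|_E$. For each $E$
we need this form to be nonzero, to have only simple zeros, and not to vanish
where $E$ meets another exceptional curve. These conditions hold outside a
proper Zariski-closed subset of $W$.

We claim that the forms $j_\nu|_E$ span $W$ over $k'$. Since $J$ generates
$\O_X(-F)$ and $k$ is infinite, some $f_0\in J$ restricts to a nonzero form on
every exceptional curve. Lemma~1.3 applies to its curve $C_0$. Let $w\in W$.
As $C_0$ is affine, the restriction of $w$ to $C_0\cap E$ extends to $C_0$, and
so by (i) it is the restriction of some $j\in J$. Then $w-j|_E$ vanishes on the
zero scheme of $f_0|_E$, and is therefore a $k'$-multiple of $f_0|_E$. This
proves the claim.

It follows that the conditions on $E$ hold whenever the residue of
$(\lambda_\nu)$ in $k^r$ is not a zero of a certain nonzero polynomial over
$k'$. Since $k$ is infinite, one choice works for all $E$.
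\end{proof}

\runin{2. Proof of Main Result}
Because $R$ is factorial, any complete ideal has the form $dJ$, where $d$ is a
rational function and $J$ is either $R$ or a complete $\m$-primary ideal. By
(1.2.2) it is enough to treat $J$, and $R=\J(R^1)$. So assume that $J$ is
$\m$-primary. Take $X$ and $F$ as above, and $f$ as in Lemma~1.4, with curve
$C=\Spec A$. Fix an integer $N$ greater than every coefficient of $F$, and put
\[
c:=1+1/N.
\]

\nextpart{2.1}{The ideal $I$}
Each of the finitely many closed points $x\in C$ lies on exactly one
exceptional curve $E$. Let $u$ be a local equation of $E$ at $x$, let $a$ and
$b$ be the coefficients of $E$ in $F$ and $K_X$, and set $n:=Nb$. (These data
depend on $x$.) Then $t:=f/u^a$ is a local equation of $C$, and by
transversality $t,u$ are regular parameters at $x$. Thus $A_x=\O_{X,x}/(t)$ is
a discrete valuation ring with uniformizer $u$, and $JA_x=u^aA_x$.

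By the Chinese remainder theorem, some element of $A$ has order exactly $a+n$
at every $x$. This element lies in $JA$, so by Lemma~1.3(i) it is the image of
some $h\in J$. Set
\[
I:=(f,h).
\]
Outside $C$ we have $I\O_X=\O_X(-F)$, because $f$ generates $\O_X(-F)$ there.
At $x$ the function $h/u^a$ is regular and has order $n$ modulo $t$, so
\[
I\O_{X,x}=u^a\,(t,u^n).
\]
We shall show that $\J(I^c)=J$.

\nextpart{2.2}{A log resolution of $I$}
For each $x$, put $x_0:=x$ and $D_0:=E$. For $i=1,\dots,n$, blow up $x_{i-1}$,
call the new curve $D_i$, and let $x_i$ be the point where $D_i$ meets the
strict transform of $C$. By induction, $t_i:=t/u^i$ and $u$ are regular
parameters at $x_i$. They define, respectively, the strict transform of $C$ and
the curve $D_i$, which is the only exceptional curve through $x_i$. The ideal
generated by $I$ is $u^{a+i}(t_i,u^{n-i})$ at $x_i$, and is invertible at all
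other points over $x$. For $i=n$ it is invertible at $x_n$ too.

On the resulting model $Y$ we therefore have $I\O_Y=\O_Y(-G)$ with $G$
exceptional, so $Y$ is a log resolution of $I$. Let $F_Y$ be the pullback of
$F$. The coefficients of (the strict transform of) $D_i$ in $F_Y$, $G$ and
$K_Y$ are
\[
a,\qquad a+i,\qquad b+i.
\]
With $i=0$ these formulas hold for every exceptional curve of $X$, whether or
not it meets $C$, if $a$ and $b$ denote its coefficients in $F$ and $K_X$. So
they account for all the exceptional curves of $Y$. The corresponding
coefficient of $[cG]-K_Y$ is
\[
a+\Bigl[\frac{a+i}{N}\Bigr]-b.\tag{2.2.1}
\]
Since $0\le a<N$ and $0\le i\le n=Nb$, \emph{this number is at most $a$, and it
equals $a$ when $i=n$.}

\nextpart{2.3}{The two inclusions}
The inequality says that $[cG]-K_Y\le F_Y$. Hence $J\subset\J(I^c)$.

Conversely, let $g\in\J(I^c)$. Then $g$ has no poles outside the exceptional
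curves, so $g\in R$. For each closed point $x\in C$, the case $i=n$ of (2.2.1)
shows that $g$ vanishes to order at least $a$ along $D_n$. That is,
$g\in u^a\O_{Y,x_n}$. Blowing up points does not change the regular curve $C$,
so $\O_{Y,x_n}/(t_n)=A_x$. Reducing modulo $t_n$, we find that
$\rho(g)\in u^aA_x=JA_x$. As this holds for every $x$, we have
$\rho(g)\in JA$, and Lemma~1.3(ii) gives $g\in J$. \qed

\bigskip
\noindent\emph{Remarks.}
1. Let $\m=(y,z)$ and $J=(y^2,yz^2,z^3)$. Three blowups make $J$ invertible,
with coefficients $2,3,6$ in $F$ and $1,2,4$ in $K_X$. The curve of
$f=y^2-z^3$ meets only the last exceptional curve, transversally and at one
point, where $z$ has order $2$ on $C$. With $N=7$ we need $h$ of order
$6+7\cdot4=34$, so $h=z^{17}$ will do. Thus
\[
(y^2,yz^2,z^3)=\J\bigl((y^2-z^3,\,z^{17})^{8/7}\bigr).
\]

2. The same proof gives the $\m$-primary case of Tucker's theorem \cite{T}.
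Let $R$ be the local ring of a log terminal point of a complex surface, and let
$X$ be a log resolution of $J$. The singularity is rational, so the properties
in (1.1) hold for $X$, and Lemmas~1.3 and~1.4 follow as before. The
coefficients $b$ are now rational numbers greater than $-1$, and $[cG]-K_Y$ is
replaced by $[cG-K_Y]$. Choose $N$ so that $Nb\in\mathbb Z$ and
$a/N<\min(1,1+b)$ for every exceptional curve of $X$, and set
$n:=\max(Nb,0)$. Then (2.2.1) becomes $a+[(a+i)/N-b]$. This is again at most
$a$, with equality for $i=n$, and (2.3) applies unchanged.

\begin{thebibliography}{LW}

\bibitem[C]{C} E.~Casas-Alvero, \emph{Singularities of Plane Curves}, London
Math. Soc. Lecture Note Ser. 276, Cambridge University Press, 2000.

\bibitem[FJ]{FJ} C.~Favre and M.~Jonsson, \emph{Valuations and multiplier
ideals}, J. Amer. Math. Soc. \textbf{18} (2005), 655--684.

\bibitem[HU]{HU} J.~Hong and B.~Ulrich, \emph{Specialization and integral
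closure}, J. London Math. Soc. (2) \textbf{90} (2014), 861--878.

\bibitem[I]{I} S.~Itoh, \emph{Coefficients of normal Hilbert polynomials},
J. Algebra \textbf{150} (1992), 101--117.

\bibitem[L]{L} J.~Lipman, \emph{Rational singularities, with applications to
algebraic surfaces and unique factorization}, Publ. Math. IH\'ES \textbf{36}
(1969), 195--279.

\bibitem[LL]{LL} R.~Lazarsfeld and K.~Lee, \emph{Local syzygies of multiplier
ideals}, Invent. Math. \textbf{167} (2007), 409--418.

\bibitem[LW]{LW} J.~Lipman and K.-i.~Watanabe, \emph{Integrally closed ideals
in two-dimensional regular local rings are multiplier ideals}, Math. Res. Lett.
\textbf{10} (2003), 423--434.

\bibitem[T]{T} K.~Tucker, \emph{Integrally closed ideals on log terminal
surfaces are multiplier ideals}, Math. Res. Lett. \textbf{16} (2009), 903--908.

\end{thebibliography}

\end{document}
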